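\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,esint,enumerate}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\apD}{D_{\mathrm{ap}}}
\newcommand{\apDD}{D_{\mathrm{ap}}^{2}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\la}{_{\mathrm{a}}}
\newcommand{\lw}{_{\mathrm{w}}}
\newcommand{\loc}{_{\mathrm{loc}}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Trace}{tr}
\DeclareMathOperator{\Dom}{dom}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\numberwithin{equation}{section}

\title[A short proof of critical weak-$L^{p}$ differentiability]{A short proof of the critical weak-$L^{p}$ differentiability of singular integrals}
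\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ambrosio, Ponce and Rodiac that the convolution $K*\mu$ of a finite measure in $\R^N$ with a kernel of order $-(N-1)$ is weak-$L^{\frac{N}{N-1}}$ differentiable almost everywhere.
Cutting off the potential of each bad piece of the Calder\'on--Zygmund decomposition near its own cube turns $K*\mu$ into a $W^{1,1}\loc$ function, and the part that is cut off has zero derivative at almost every point away from the cubes.
The only bound for a singular integral that we need is the one in $L^2$, which we prove.
The same construction gives their Lipschitz-type estimate for $K*\mu$ and their theorem on the level sets of functions whose Laplacian is a measure.
\end{abstract}

\maketitle

\section{Introduction and main results}

Suppose that a function $u$ and its distributional Laplacian are locally integrable in an open set $\Omega\subset\R^N$, where $N\ge2$.
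H.~Brezis asked whether $\Delta u$ must vanish almost everywhere on each level set of $u$.
The difficulty is that $u$ may fail to be in $W^{2,1}\loc(\Omega)$.
This question led Ambrosio, Ponce and Rodiac~\cite{APR} to three theorems on the differentiability of potentials of measures.
Our purpose is to give a simpler proof of their critical differentiability theorem, which is Theorem~\ref{thmDifferentiability} below.
The other two follow from the same construction, so we prove them as well.

A linear map $\apD w(y)$ is the \emph{approximate derivative} of a measurable function $w$ at $y$ if the affine function
\[
T^1_yw(x)\coloneqq w(y)+\apD w(y)[x-y]
\]
has the following property: for every $\epsilon>0$, the set of $x$ with $\abs{w(x)-T^1_yw(x)}>\epsilon\abs{x-y}$ has density zero at $y$.
There is at most one such map.
We write $\apDD u\coloneqq\apD(\nabla u)$, and $\mu\la$ for the absolutely continuous part of a measure $\mu$.
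Measures are allowed to be signed.
The answer to Brezis's question is contained in

\begin{theorem}[\cite{APR}]\label{thmLaplacian}
Let $u\in L^1\loc(\Omega)$ and assume that $\Delta u$ is a locally finite Borel measure.
Then $\apDD u$ exists almost everywhere in $\Omega$ and
\begin{equation}\label{eqTrace}
(\Delta u)\la=\Trace(\apDD u)\dif x .
\end{equation}
Moreover, the density of $(\Delta u)\la$ vanishes almost everywhere on $\{u=\alpha\}$ and on $\{\nabla u=e\}$, for all $\alpha\in\R$ and $e\in\R^N$.
\end{theorem}

The assertion on level sets had been obtained by Marano and Mosconi~\cite{MM}, and \eqref{eqTrace} was found independently by Rai\c{t}\u{a}~\cite{Raita}.

Locally, and up to a smooth function, each component of $\nabla u$ is a convolution $K*\mu$ of a finite measure with a kernel $K\in C^2(\R^N\setminus\{0\})$ such that
\begin{equation}\label{eqKernel}
\abs{K(x)}\le\frac{A}{\abs{x}^{N-1}}
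\quad\text{and}\quad
\abs{D^2K(x)}\le\frac{B}{\abs{x}^{N+1}}
\quad\text{for all $x\ne0$.}
\end{equation}
From now on $K$ is any such kernel, and $C$ denotes constants that depend only on $A$, $B$ and $N$.
The value $K(0)$ matters only at atoms of $\mu$, and we take it to be $0$.
The convolution is defined on the set $\Dom(K*\mu)$ where $\abs K*\abs\mu$ is finite, which has full measure by \eqref{eqYoung} below.
We denote the Lebesgue measure of a set $S$ by $\abs S$, and put
\[
\norm\mu\coloneqq\abs\mu(\R^N)
\quad\text{and}\quad
[w]_{L^p\lw(S)}\coloneqq\sup_{\lambda>0}\lambda\,\bigl|S\cap\{\abs w>\lambda\}\bigr|^{\frac1p}.
\]

The approximate differentiability of such convolutions goes back to Calder\'on and Zygmund~\cite{CZ52}.
Haj\l asz~\cite{Hajlasz} related it to Lipschitz estimates with a variable coefficient, of which the following is a global form.

\begin{theorem}[\cite{APR}]\label{thmLipschitz}
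To every finite Borel measure $\mu$ in $\R^N$ one can associate a measurable function $I:\R^N\to[0,\infty]$ such that $[I]_{L^1\lw(\R^N)}\le C\norm\mu$ and
\begin{equation}\label{eqLipschitz}
\abs{K*\mu(x)-K*\mu(y)}\le(I(x)+I(y))\abs{x-y}
\quad\text{for all $x,y\in\Dom(K*\mu)$.}
\end{equation}
At almost every point, $\apD(K*\mu)$ exists and $\abs{\apD(K*\mu)}\le2I$.
\end{theorem}

For homogeneous kernels, Alberti, Bianchini and Crippa~\cite{ABC} showed that $K*\mu$ is $L^p$-differentiable almost everywhere when $1\le p<\frac{N}{N-1}$.
At the critical exponent $K*\mu$ need not belong to $L^p\loc$, and the right statement involves the weak norm:

\begin{theorem}[\cite{APR}]\label{thmDifferentiability}
Let $K\in C^2(\R^N\setminus\{0\})$ satisfy \eqref{eqKernel} and let $\mu$ be a finite Borel measure in $\R^N$.
For almost every $y\in\R^N$, the function $K*\mu$ has an approximate derivative at $y$ and
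\[
\lim_{r\to0}\,\frac1r\,
\frac{[K*\mu-T^1_y(K*\mu)]_{L^{\frac{N}{N-1}}\lw(B_r(y))}}{[1]_{L^{\frac{N}{N-1}}\lw(B_r(y))}}=0 .
\]
\end{theorem}

Equivalently, the numerator is $o(r^N)$.
We know of two earlier proofs in this generality.
(For kernels that come from elliptic operators, see also \cite{Raita}, which builds on \cite{ABC}.)

The proof in \cite{APR} starts, like \cite{Hajlasz,ABC}, from a Calder\'on--Zygmund decomposition $\mu=g\dif x+\sum_nb_n$, and then differentiates the series $\sum_nK*b_n$ term by term.
This is justified by means of a Whitney covering, pointwise estimates for each term, the Marcinkiewicz integral, and a tail estimate that treats near and far cubes separately.

Verdera~\cite{Verdera}, using ideas from his work with Cuf\'i~\cite{CV}, gives a shorter argument.
It also yields a finer, capacitary form of the theorem, which we do not discuss.
He quotes the weak-$L^1$ estimate for the \emph{maximal} singular integral of a measure.
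From it he constructs principal values along a subsequence, proves a maximal inequality for the Taylor remainder, and concludes by density.
The usual proof of the quoted estimate needs an $L^2$ bound, the Calder\'on--Zygmund decomposition and the cancellation of the pieces $b_n$, followed by Cotlar's inequality and the maximal theorem.

Of all these tools we keep only the $L^2$ bound, the dyadic decomposition and the cancellation.
The observation is that, if $\psi_n$ is a smooth cutoff around the cube that carries $b_n$, then
\[
K*\mu=\underbrace{K*g+\sum_n(1-\psi_n)\,(K*b_n)}_{v}+\sum_n\psi_n\,(K*b_n),
\]
where $v$ is a \emph{Sobolev function in the whole space}.
Indeed, differentiating $\psi_n$ costs only $C\norm{b_n}$ in $L^1$.
Hence $v$ is $L^{\frac{N}{N-1}}$-differentiable almost everywhere, and no series of Taylor expansions has to be summed.
The last sum is local.
On a ball of radius $r$ centered away from the cubes, it involves only the cubes inside the doubled ball, and their mass is $o(r^N)$ for almost every such center.

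The use of the differentiability of Sobolev functions (there for $K*g$ alone) and the estimate of nearby cubes by their mass are taken from \cite{APR}.
What we add is the cutoff, which makes the rest of that argument unnecessary.
It has relatives in other settings.
Bad pieces localized to their cubes appear in Auscher's decomposition of a Sobolev function~\cite{Auscher}.
For the Riesz transforms, Ouyang, Spector and Stockdale~\cite{OSS} localize the potential of the bad part through an obstacle problem.
For nonlinear equations, De Filippis, Kuusi and Mingione~\cite{DKM} derive approximate differentiability from agreement with Sobolev maps on large sets.

Section~\ref{secEstimates} contains the estimates for the kernel, and Section~\ref{secDecomposition} the construction of $v$.
Theorem~\ref{thmDifferentiability} is proved in Section~\ref{secDifferentiability}.
Up to that point we take for granted only Plancherel's theorem, Sobolev's inequality and Lebesgue's differentiation theorem for functions and measures.
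Sections~\ref{secLipschitz} and~\ref{secLaplacian} deduce Theorems~\ref{thmLipschitz} and~\ref{thmLaplacian}.

\section{Gradient estimates in $L^1$ and $L^2$}\label{secEstimates}

For every finite Borel measure $\nu$ and every set $S$ of finite Lebesgue measure,
\begin{equation}\label{eqYoung}
\int_S\abs K*\abs\nu\le C\abs S^{\frac1N}\norm\nu .
\end{equation}
This follows from Fubini's theorem, because $\int_S\abs{x-z}^{1-N}\dif x\le C\rho+\rho^{1-N}\abs S$ for all $z\in\R^N$ and $\rho>0$, and one may take $\rho=\abs S^{1/N}$.

The good part of the measure will be handled by the classical $L^2$ estimate:

\begin{proposition}\label{propL2}
For $g\in(L^1\cap L^2)(\R^N)$, the distributional gradient of $K*g$ is square integrable and
\[
\norm{\nabla(K*g)}_{L^2(\R^N)}\le C\norm g_{L^2(\R^N)} .
\]
\end{proposition}

We derive it from the lemma that will also handle the bad part.
Fix $\psi\in C_c^\infty(B_2(0))$ with $0\le\psi\le1$ and $\psi=1$ on $B_1(0)$, and let $\psi_{a,s}(x)\coloneqq\psi(\frac{x-a}{s})$.

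\begin{lemma}\label{lemCutoff}
Let $\nu$ be a finite Borel measure supported in $\overline{B_{s/2}(a)}$ with $\nu(\R^N)=0$.
Then $(1-\psi_{a,s})(K*\nu)$ belongs to $C^1(\R^N)$ and
\[
\int_{\R^N}\bigl|\nabla\bigl((1-\psi_{a,s})(K*\nu)\bigr)\bigr|\le C\norm\nu .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemCutoff}]
We may assume that $a=0$.
The product is $C^1$, since $K*\nu$ is $C^1$ outside $\overline{B_{s/2}(0)}$ and $1-\psi_{0,s}$ vanishes on $B_s(0)$.
If $\abs x\ge s$ and $\abs z\le s/2$, the segment from $x$ to $x-z$ stays at distance at least $\abs x/2$ from the origin.
For $\abs x\ge s$ we therefore get from \eqref{eqKernel} that $\abs{K*\nu(x)}\le Cs^{1-N}\norm\nu$ and, as $\nu(\R^N)=0$,
\[
\abs{\nabla(K*\nu)(x)}
=\biggl|\int\bigl(\nabla K(x-z)-\nabla K(x)\bigr)\dif\nu(z)\biggr|
\le\frac{Cs}{\abs x^{N+1}}\norm\nu .
\]
By the product rule, the integral in the statement is at most
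\[
C\norm\nu\biggl(s^{1-N}\int_{\R^N}\abs{\nabla\psi_{0,s}}+\int_{\abs x\ge s}\frac{s\dif x}{\abs x^{N+1}}\biggr)\le C\norm\nu .
\qedhere
\]
\end{proof}

To pass to the Fourier transform $\cF K(\xi)=\int e^{-2\pi ix\cdot\xi}K(x)\dif x$, we use the familiar device of translating by half a period; compare \cite{BCP}.

\begin{proof}[Proof of Proposition~\ref{propL2}]
Suppose first that $K$ has bounded support, so that $K\in L^1(\R^N)$.
Given $\xi\ne0$, let $s=1/\abs\xi$, $h=\xi/(2\abs\xi^2)$ and $\nu=\delta_0-\delta_h$.
Then $\abs h=s/2$ and $\cF(K*\nu)(\xi)=2\,\cF K(\xi)$.
Split $K*\nu$ using $\psi_{0,s}$ and integrate by parts in the outer piece.
By \eqref{eqYoung} and Lemma~\ref{lemCutoff},
\[
2\abs{\cF K(\xi)}
\le\int_{B_{2s}(0)}\abs{K*\nu}+\frac1{2\pi\abs\xi}\int_{\R^N}\bigl|\nabla\bigl((1-\psi_{0,s})(K*\nu)\bigr)\bigr|
\le\frac C{\abs\xi}.
\]
Plancherel's theorem now gives the estimate.

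For a general kernel, Taylor's formula with an increment of length $\abs x/2$ and \eqref{eqKernel} give $\abs{\nabla K(x)}\le C\abs x^{-N}$.
Hence the kernels $\psi_{0,R}K$ satisfy \eqref{eqKernel} with constants independent of $R$, and the first case applies to them.
Since $\abs{K-\psi_{0,R}K}\le AR^{1-N}$, the functions $(\psi_{0,R}K)*g$ converge uniformly to $K*g$ as $R\to\infty$.
The bound on their gradients passes to the limit by weak compactness in $L^2$.
\end{proof}

\section{A Sobolev function that agrees with $K*\mu$ on a large set}\label{secDecomposition}

All three theorems rest on the next statement.
Property \eqref{itemGradient} is used only for Theorem~\ref{thmLipschitz}.

\begin{proposition}\label{propDecomposition}
Let $\mu$ be a finite Borel measure in $\R^N$ and let $t>0$.
There exist a closed set $F\subset\R^N$ and a function $v\in W^{1,1}\loc(\R^N)$ such that
\begin{enumerate}[\upshape(i)]
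\item\label{itemLusin}
$\abs{\R^N\setminus F}\le C\norm\mu/t$, and $K*\mu=v$ almost everywhere on $F$;
\item\label{itemRemainder}
for all $y\in F$, all $r>0$ and all measurable $S\subset B_r(y)$,
\[
\int_S\abs{K*\mu-v}\le C\abs S^{\frac1N}\,\abs\mu\bigl(B_{2r}(y)\setminus F\bigr);
\]
\item\label{itemGradient}
$\abs{\nabla v}\le t+f$ for some nonnegative $f$ with $\norm f_{L^1(\R^N)}\le C\norm\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with the dyadic decomposition of Calder\'on and Zygmund~\cite{CZ52}.
The half-open dyadic cubes $Q$ with $\abs\mu(Q)>t\abs Q$ have bounded size, so each lies in a maximal one.
Let $(Q_n)$ be the family of these maximal cubes, which may be finite or empty.
They are disjoint, and comparison with the parent cube gives
\[
t\abs{Q_n}<\abs\mu(Q_n)\le2^Nt\abs{Q_n}.
\]
Let $G=\R^N\setminus\bigcup_nQ_n$.
The inequality $\abs\mu(S\cap G)\le t\abs S$ holds for every dyadic cube $S$.
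It therefore holds for open sets, and then for Borel sets by outer regularity.
So the restriction of $\mu$ to $G$ has a density bounded by $t$, and we can write
\[
\mu=g\dif x+\sum_nb_n,
\qquad
b_n\coloneqq\mu\lfloor_{Q_n}-\frac{\mu(Q_n)}{\abs{Q_n}}\chi_{Q_n}\dif x,
\]
where
\[
\abs g\le2^Nt,\qquad\norm g_{L^1(\R^N)}\le\norm\mu,\qquad b_n(\R^N)=0,\qquad\norm{b_n}\le2\abs\mu(Q_n).
\]

Let $a_n$ be the center of $Q_n$, let $s_n$ be its diameter, and set $\psi_n=\psi_{a_n,s_n}$.
Define
\[
F\coloneqq\R^N\setminus\bigcup_nB_{5s_n}(a_n)
\quad\text{and}\quad
v\coloneqq K*g+\sum_n(1-\psi_n)(K*b_n).
\]
Since $\sum_n\norm{b_n}\le2\norm\mu$, estimate \eqref{eqYoung} and Lemma~\ref{lemCutoff} show that the series converges absolutely in $W^{1,1}$ of every ball, and that the gradient $H$ of its sum satisfies $\norm H_{L^1(\R^N)}\le C\norm\mu$.
By Proposition~\ref{propL2},
\[
\int_{\R^N}\abs{\nabla(K*g)}^2\le C\int_{\R^N}g^2\le Ct\norm\mu .
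\]
Thus $v\in W^{1,1}\loc(\R^N)$, and \eqref{itemGradient} holds with $f=\abs H+\abs{\nabla(K*g)}^2/t$.

By \eqref{eqYoung} we may convolve the decomposition of $\mu$ with $K$ term by term, which gives
\begin{equation}\label{eqRemainder}
K*\mu-v=\sum_n\psi_n\,(K*b_n)\quad\text{almost everywhere.}
\end{equation}
Each $\psi_n$ vanishes on $F$, and $\abs{\R^N\setminus F}\le C\sum_n\abs{Q_n}\le C\norm\mu/t$.
This proves \eqref{itemLusin}.

Finally, let $y\in F$ and suppose that $\psi_n$ is not identically zero on $B_r(y)$.
Then
\[
5s_n\le\abs{y-a_n}<r+2s_n .
\]
Hence $s_n<r/3$, and so $Q_n\subset B_{2r}(y)\setminus F$.
As the cubes are disjoint, the sum of $\norm{b_n}$ over these indices is at most $2\abs\mu(B_{2r}(y)\setminus F)$.
Applying \eqref{eqYoung} to the corresponding terms of \eqref{eqRemainder} gives \eqref{itemRemainder}.
\end{proof}

\section{Proof of Theorem~\ref{thmDifferentiability}}\label{secDifferentiability}

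Let $v\in W^{1,1}\loc(\R^N)$ and $P_y(x)\coloneqq v(y)+\nabla v(y)\cdot(x-y)$.
It is a textbook fact, due to Calder\'on and Zygmund~\cite{CZ61} (see \cite[Theorem~6.2]{EG}), that
\begin{equation}\label{eqSobolevDiff}
\norm{v-P_y}_{L^{\frac N{N-1}}(B_r(y))}=o(r^N)\quad\text{as $r\to0$, for almost every $y$.}
\end{equation}
We include the short argument.
For $0<\epsilon<1$, integration along rays gives
\[
\fint_{B_r(0)}\abs{v(y+z)-v(y+\epsilon z)}\dif z\le r\int_\epsilon^1\biggl(\fint_{B_{\tau r}(y)}\abs{\nabla v}\biggr)\dif\tau,
\]
first for smooth $v$ and then by density.
If $y$ is a Lebesgue point of $v$, we let $\epsilon\to0$ and obtain
\begin{equation}\label{eqRays}
\frac1r\fint_{B_r(y)}\abs{v-v(y)}\le\sup_{0<\rho\le r}\fint_{B_\rho(y)}\abs{\nabla v}.
\end{equation}
If $y$ is also a Lebesgue point of $\nabla v$, then \eqref{eqRays} applied to $v-P_y$ shows that the right-hand side of Sobolev's inequality
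\[
\norm{v-P_y}_{L^{\frac N{N-1}}(B_r(y))}\le C\int_{B_r(y)}\Bigl(\abs{\nabla v-\nabla v(y)}+\frac{\abs{v-P_y}}r\Bigr)
\]
is $o(r^N)$.
This proves \eqref{eqSobolevDiff}.

\begin{proof}[Proof of Theorem~\ref{thmDifferentiability}]
Fix $t>0$ and take $F$ and $v$ from Proposition~\ref{propDecomposition}.
The measure $\abs\mu\lfloor_{\R^N\setminus F}$ gives no mass to $F$, so its derivative with respect to Lebesgue measure is zero almost everywhere on $F$.
Thus almost every $y\in F$ satisfies \eqref{eqSobolevDiff} together with
\[
K*\mu(y)=v(y)\quad\text{and}\quad\abs\mu\bigl(B_{2r}(y)\setminus F\bigr)=o(r^N).
\]
At such a point, H\"older's inequality for $v-P_y$ and property \eqref{itemRemainder} for $K*\mu-v$ give
\[
\int_S\abs{K*\mu-P_y}\le\eta(r)\abs S^{\frac1N}\quad\text{for every measurable $S\subset B_r(y)$,}
\]
where $\eta(r)=o(r^N)$ does not depend on $S$.
Taking $S=B_r(y)\cap\{\abs{K*\mu-P_y}>\lambda\}$, we find that $\lambda\abs S^{\frac{N-1}N}\le\eta(r)$ for every $\lambda>0$.
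That is,
\[
[K*\mu-P_y]_{L^{\frac N{N-1}}\lw(B_r(y))}=o(r^N).
\]

It remains to identify $P_y$.
The choice $S=B_r(y)$ gives
\begin{equation}\label{eqL1Diff}
\int_{B_r(y)}\abs{K*\mu-P_y}=o(r^{N+1}).
\end{equation}
Let $\epsilon,\delta>0$.
By Chebyshev's inequality outside $B_{\delta r}(y)$, the set of $x\in B_r(y)$ with $\abs{K*\mu(x)-P_y(x)}>\epsilon\abs{x-y}$ has measure at most $\abs{B_{\delta r}(y)}+o(r^N)$.
Since $\delta$ is arbitrary, $K*\mu$ is approximately differentiable at $y$ and $P_y=T^1_y(K*\mu)$.

The points where the theorem fails thus lie in a set of measure at most $C\norm\mu/t$.
Letting $t\to\infty$ completes the proof.
\end{proof}

The proof also shows that \eqref{eqL1Diff} holds with $P_y=T^1_y(K*\mu)$ for almost every $y\in\R^N$.
We use this in the two remaining sections.

\section{Proof of Theorem~\ref{thmLipschitz}}\label{secLipschitz}

Write $w=K*\mu$.
For the coefficient we take a maximal function of the kind introduced by Calder\'on~\cite{Calderon}; see also \cite{DS}.
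Let
\[
J(y)\coloneqq\sup_{r>0}\frac1r\fint_{B_r(y)}\abs{w-w(y)}\quad\text{for $y\in\Dom(K*\mu)$,}
\]
let $J=\infty$ elsewhere, and set $I\coloneqq2^NJ$.
The supremum may be restricted to rational $r$, so $I$ is measurable.

Given distinct $x,y\in\Dom(K*\mu)$, let $r=\abs{x-y}$.
The ball $U=B_{r/2}(\frac{x+y}2)$ lies in both $B_r(x)$ and $B_r(y)$.
Hence
\[
\abs{w(x)-w(y)}\le\fint_U\abs{w-w(x)}+\fint_U\abs{w-w(y)}\le2^Nr\bigl(J(x)+J(y)\bigr),
\]
which is \eqref{eqLipschitz}.

To estimate $I$, recall that the maximal function $\cM\nu(y)\coloneqq\sup_{r>0}\abs\nu(B_r(y))/\abs{B_r(y)}$ of a finite measure or an integrable function satisfies the Hardy--Littlewood inequality $\abs{\{\cM\nu>t\}}\le C\norm\nu/t$; see \cite[Chapter~I]{Stein}.
Given $t>0$, take $F$, $v$ and $f$ from Proposition~\ref{propDecomposition}.
Almost every $y\in F$ is a Lebesgue point of $v$ with $w(y)=v(y)$.
At such a point, \eqref{eqRays}, property \eqref{itemGradient}, and property \eqref{itemRemainder} with $S=B_r(y)$ give
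\[
J(y)\le\sup_{r>0}\frac1r\fint_{B_r(y)}\bigl(\abs{v-v(y)}+\abs{w-v}\bigr)\le t+\cM f(y)+C\cM\mu(y).
\]
Therefore
\[
\abs{\{J>2t\}}\le\abs{\R^N\setminus F}+\abs{\{\cM f+C\cM\mu>t\}}\le\frac Ct\norm\mu .
\]
As $J$ does not depend on $t$, this proves that $[I]_{L^1\lw(\R^N)}\le C\norm\mu$.

Finally, $\apD w$ exists almost everywhere by Theorem~\ref{thmDifferentiability}.
Letting $r\to0$ in the definition of $J$ and using \eqref{eqL1Diff}, we get for almost every $y$
\[
J(y)\ge\abs{\apD w(y)}\fint_{B_1(0)}\abs{x_1}\dif x
\ge\abs{\apD w(y)}\fint_{B_1(0)}x_1^2\dif x=\frac{\abs{\apD w(y)}}{N+2}.
\]
Since $N+2\le2^N$, we have $\abs{\apD w}\le I\le 2I$ almost everywhere.
\qed

\section{Proof of Theorem~\ref{thmLaplacian}}\label{secLaplacian}

Take an open set $\omega\Subset\Omega$ and let $\mu=(\Delta u)\lfloor_\omega$.
If $E$ is the fundamental solution of $-\Delta$, then $E*\mu\in W^{1,1}\loc(\R^N)$ has gradient $(\nabla E)*\mu$.
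The kernel $\nabla E$ is a constant multiple of $x/\abs x^N$, so its components satisfy \eqref{eqKernel}.
By Weyl's lemma, $u+E*\mu$ agrees almost everywhere in $\omega$ with a harmonic function.
Hence $u\in W^{1,1}\loc(\omega)$, and $\nabla u$ differs from $-(\nabla E)*\mu$ by a smooth vector field.
By Section~\ref{secDifferentiability}, at almost every $y\in\omega$ the field $\nabla u$ is approximately and weak-$L^{\frac N{N-1}}$ differentiable, and $P\coloneqq T^1_y(\nabla u)$ satisfies
\[
\int_{B_r(y)}\abs{\nabla u-P}=o(r^{N+1}).
\]

We obtain \eqref{eqTrace} by testing the equation at small scales, as in \cite[Section~2]{Raita}.
Let $\theta$ be the density of $\mu\la$.
By Lebesgue's differentiation theorem, almost every $y\in\omega$ also satisfies
\[
\int\psi_{y,r}\dif\mu=\theta(y)\int\psi_{y,r}+o(r^N).
\]
The divergence of $P$ is the constant $\Trace(\apDD u(y))$, while $\Div(\nabla u)=\mu$ in $\omega$.
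Since $\abs{\nabla\psi_{y,r}}\le C/r$, it follows that
\[
\bigl(\theta(y)-\Trace(\apDD u(y))\bigr)\int\psi_{y,r}
=-\int_{B_{2r}(y)}(\nabla u-P)\cdot\nabla\psi_{y,r}+o(r^N)=o(r^N).
\]
As $\int\psi_{y,r}=r^N\int\psi$, we conclude that $\theta(y)=\Trace(\apDD u(y))$.
This proves \eqref{eqTrace} in $\omega$, and therefore in $\Omega$.

Almost every point of $\{\nabla u=e\}$ is a density point of this set, and at such a point the approximate derivative of $\nabla u$ is zero.
By \eqref{eqTrace}, the density of $(\Delta u)\la$ vanishes almost everywhere on $\{\nabla u=e\}$.
Since $u\in W^{1,1}\loc(\Omega)$, we have $\nabla u=0$ almost everywhere on $\{u=\alpha\}$; see \cite[Theorem~4.4]{EG}.
The assertion for $\{u=\alpha\}$ thus follows from the case $e=0$.
\qed

\end{document}
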